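\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Num}[Thm]{}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\claim}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title{\bf Locally contractible coset spaces of\\ projective limits of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

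\begin{abstract}\noindent
Let $G$ be a projective limit of locally compact groups, for instance a pro-Lie group, and let $X=G/K$ for a closed subgroup $K$. If some nonempty open subset of $X$ is contractible in $X$, we prove that $X$ is the product of a finite dimensional manifold and a power of $\RR$. If $G$ is locally compact, we show that homotopy groups alone detect whether $X$ is a manifold.
\end{abstract}

\section{Introduction}

Szenthe's theorem \cite{Sz} says that a locally contractible coset space of a locally compact group is a manifold. Complete proofs were found by Hofmann and Kramer \cite{HK}, by Antonyan and Dobrowolski \cite{AD}, and by George Michael. For compact groups, \cite{HK} requires only one nonempty open set which is contractible in the whole space. Beyond local compactness, Hofmann and Neeb \cite{HN} showed that a locally contractible connected pro-Lie \emph{group} is homeomorphic to the product of a compact Lie group and a power of $\RR$. We prove a common generalization of these results, with no assumption on the stabilizer and no countability or connectedness assumption on the group. Earlier work is discussed further in the last section.

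Our hypotheses involve only the images of homotopy groups. For a neighborhood $V$ of the base point $o$ of a space $X$, we put
\[
\pi_k(V|X)=\operatorname{im}\bigl(\pi_k(V,o)\to\pi_k(X,o)\bigr),\qquad
r(V|X)=\sum_{k\geq3\text{ odd}}\rk\pi_k(V|X).
\]

\medskip\noindent\textbf{Theorem A}
{\em Let $G$ be a closed subgroup of a product of locally compact groups, let $K\subseteq G$ be a closed subgroup, and put $X=G/K$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Some nonempty open subset of $X$ is contractible in $X$.
\item[\rm(ii)] $X$ is locally path connected, and $o$ has a neighborhood $V$ such that $\pi_1(V|X)=1$ and $r(V|X)<\infty$.
\item[\rm(iii)] $X$ is homeomorphic to $M\times\RR^I$, where $M$ is a coset space of a finite dimensional Lie group and $I$ is a set.
\item[\rm(iv)] $X$ has the homotopy type of a CW complex.
\end{enumerate}
In this case the homeomorphism in {\rm(iii)} can be chosen so that $G$ acts by diffeomorphisms. If in addition $X$ is locally compact and has finitely many components, then the quotient of $G$ by the kernel of the action is a Lie group.}

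\medskip\noindent
This contains Theorems A and B of \cite{HK}, and it applies to every coset space of every pro-Lie group. For locally compact groups we can do without any local connectedness.

\medskip\noindent\textbf{Theorem B}
{\em A coset space $X=G/K$ of a locally compact group is a manifold if and only if $o$ has a neighborhood $V$ such that
\begin{enumerate}
\item[\rm(a)] $V$ meets only countably many path components of $X$,
\item[\rm(b)] $\pi_1(V|X)$ is countable, and
\item[\rm(c)] $r(V|X)<\infty$.
\end{enumerate}}

\noindent
For example, a weakly contractible coset space of a locally compact group is a Euclidean space. In Section~\ref{Examples} we show that none of the three conditions can be omitted, and that no single degree can be left out of the sum in (c). We also show that in Theorem~A\,(ii), local path connectedness cannot be replaced by path connectedness.

The fibration theorems behind \cite{HK} need local compactness. We use instead the following result, in which the index set may be uncountable and the bonding maps need not be surjective.

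\medskip\noindent\textbf{Theorem C}
{\em Let $(L_\alpha)$ be a projective system of simply connected Lie groups which act transitively and compatibly on a projective system $(M_\alpha)$ of manifolds. Then the path components of $\varprojlim M_\alpha$ are the orbits of $\varprojlim L_\alpha$.}

\medskip\noindent\textbf{Conventions and Terminology}
Spaces are Hausdorff, and homomorphisms of topological groups are continuous. A subset is \emph{contractible in $X$} if its inclusion is homotopic to a constant map. The base point of $G/K$ is $o=K$. The rank of an abelian group $A$ is $\rk A=\dim_\QQ A\otimes\QQ$. Manifolds and Lie groups are finite dimensional. Their components are second countable, but there may be any number of them. Simply connected spaces are connected. An \emph{analytic subgroup} is a connected, not necessarily closed Lie subgroup, with its Lie group topology. A manifold is \emph{Euclidean} if it is diffeomorphic to some $\RR^n$, $n\geq0$.

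Projective systems are indexed by directed sets, and an element of the limit is called a \emph{thread}. A map between limits of systems of manifolds is \emph{smooth} if each of its coordinates is locally a smooth function of one coordinate of the argument. Diffeomorphisms are defined accordingly. Infinite products and fiber products are regarded as the limits of their finite subproducts.

\section{Some homotopy theory of Lie groups}

We first state the classical results on which the proofs depend.

\begin{Num}\label{Facts}
Let $P$ be a connected Lie group.
\begin{enumerate}
\item[(a)] Every compact subgroup of $P$ lies in a maximal one. The maximal compact subgroups are connected and conjugate, and they are deformation retracts of $P$, see \cite{Ho} Ch.~XV. We denote their dimension by $c(P)$.
\item[(b)] By the theorems of Hopf and Serre \cite{Se}, the groups $\pi_k(P)$ are finitely generated, they are finite for even $k$, and $H^*(P;\QQ)$ is an exterior algebra with $\rk\pi_k(P)$ generators in degree $k$. Hence
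\begin{equation}\label{Hopf}
c(P)=\sum_{k\text{ odd}}k\cdot\rk\pi_k(P).
\end{equation}
\item[(c)] (Mostow \cite{Mo}) Let $Q\subseteq P$ be a closed connected subgroup, and let $D\subseteq C$ be maximal compact subgroups of $Q$ and $P$. Then $P/Q$ is diffeomorphic to a vector bundle over $C/D$.
\item[(d)] (Malcev) An analytic subgroup of $P$ is normal in its closure. It is closed if it contains the closure of each of its one-parameter subgroups. See \cite{Ho} Ch.~XVI.
\item[(e)] A surjective homomorphism between simply connected Lie groups has a simply connected kernel and a smooth global cross section, see \cite{Va} Theorem~3.18.2.
\end{enumerate}
\end{Num}

\begin{Lem}\label{Euclid}
Let $Q$ be an analytic subgroup of a connected Lie group $P$. If $Q$ is closed, then $c(Q)\leq c(P)$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $Q$ contains a maximal compact subgroup of $P$.
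\item[\rm(2)] $Q$ is closed and $P/Q$ is Euclidean.
\item[\rm(3)] $Q$ is closed and $P/Q$ is contractible.
\item[\rm(4)] $Q$ is closed and $c(Q)=c(P)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The inequality and the implication (4)$\Rightarrow$(1) follow from \ref{Facts}(a). Suppose that $C\subseteq Q$ is maximal compact in $P$, and hence in $\overline Q$. If a one-parameter subgroup of $Q$ is not closed, then its closure is a torus. This torus is conjugate in $\overline Q$ to a subgroup of $C$, so it lies in the normal subgroup $Q$. Thus $Q$ is closed by \ref{Facts}(d), and \ref{Facts}(c) gives (2). Clearly (2) implies (3). The homotopy sequence and formula \eqref{Hopf} show that (3) implies (4).
\end{proof}

The next two lemmas use familiar devices: the scaling argument for $\mathrm{Diff}(\RR^n)$, compare \cite{St}, and Eilenberg's swindle.

\begin{Lem}\label{Linear}
A smooth fiber bundle $E\to B$ over a connected manifold, with Euclidean fibers, is smoothly isomorphic to a vector bundle.
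\end{Lem}
\begin{proof}
Since the fibers are contractible, there is a smooth section $s$. Let $\nu$ be the vertical tangent bundle along $s$. A \emph{linearization} over an open set $U$ is a smooth isomorphism of fiber bundles $\nu|_U\to E|_U$ which sends the zero section to $s$ and whose fiber derivative there is the identity. Linearizations exist locally.

Let $\varphi$ and $\psi$ be linearizations over $U$ and $W$, and put $\theta=\psi^{-1}\varphi$ over $U\cap W$. The fiberwise diffeomorphisms $\theta_t(v)=t^{-1}\theta(tv)$ extend smoothly to $t=0$, with $\theta_0=\mathrm{id}$. Choose a smooth function $\tau:U\cup W\to[0,1]$ which is $1$ near $U\setminus W$ and $0$ near $W\setminus U$. The map given by $\psi\theta_{\tau(b)}$ over $b\in U\cap W$ extends, by $\varphi$ and $\psi$, to a linearization over $U\cup W$. Being finite dimensional, $B$ is covered by finitely many open sets, each a disjoint union of open sets with linearizations. The claim follows by induction.
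\end{proof}

\begin{Lem}\label{Swindle}
The fiber product of an infinite family $(E_i)_{i\in I}$ of vector bundles of positive rank over a connected manifold $M$ is diffeomorphic to $M\times\RR^I$.
\end{Lem}
\begin{proof}
Products in this proof are taken over $M$, and $\varepsilon$ is the trivial line bundle. Partition $I$ into sets of size $\dim M+1$. The product over each of these sets has a nowhere vanishing section and so splits off $\varepsilon$. As $|I|=|I\times\NN|$, the whole product has the form $\prod_{i\in I}(E_i'\times\varepsilon^\NN)$. Choose $E_i''$ such that $E_i'\times E_i''$ is trivial of positive rank. Then
\[
E_i'\times\varepsilon^\NN\cong E_i'\times(E_i''\times E_i')^\NN\cong(E_i'\times E_i'')^\NN\cong\varepsilon^\NN.
\]
In each of these isomorphisms and their inverses, every coordinate depends smoothly on finitely many coordinates.
\end{proof}

\section{A transitivity result for projective limits}

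A \emph{torsor} under a group is a nonempty set with a simply transitive right action. We call a projective system $(H_\alpha)$ of groups \emph{acyclic} if every projective system $(E_\alpha)$ of $H_\alpha$-torsors, with equivariant bonding maps, has a thread. For compact groups and for vector groups the following result is classical.

\begin{Prop}\label{Torsor}
Every projective system $(H_\alpha)$ of connected Lie groups is acyclic.
\end{Prop}
\begin{proof}
Systems of compact groups are acyclic, because a limit of nonempty compact spaces is nonempty. Acyclicity is also preserved by extensions. Indeed, suppose that the bonding maps respect normal subgroups $N_\alpha\unlhd H_\alpha$, and that $(N_\alpha)$ and $(H_\alpha/N_\alpha)$ are acyclic. Then $(E_\alpha/N_\alpha)$ has a thread, and this thread is a system of $N_\alpha$-torsors.

\claim{Claim 1. Let $R$ be $\ZZ$ or $\RR$. A system $(H_\alpha)$ of finitely generated free $R$-modules is acyclic if $\varinjlim\Hom_R(H_\alpha,R)$ is free.}
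Let $A_\alpha$ be the module of affine functions $E_\alpha\to R$. The exact sequence
\[
0\to R\to\varinjlim A_\alpha\to\varinjlim\Hom_R(H_\alpha,R)\to0
\]
splits, so there is a linear form $\rho$ on $\varinjlim A_\alpha$ with $\rho(1)=1$. The induced form on $A_\alpha$ is the evaluation at a unique point $e_\alpha\in E_\alpha$. By uniqueness, $(e_\alpha)$ is a thread.

\claim{Claim 2. Systems of connected solvable Lie groups are acyclic.}
A connected abelian Lie group is, functorially, an extension of a vector group by a torus. So the abelian case follows from Claim~1. In general, let $H_\alpha^{(j)}$ denote the closed derived series. By the abelian case, every thread of $(E_\alpha/H_\alpha^{(j)})$ lifts to a thread of $(E_\alpha/H_\alpha^{(j+1)})$. Choose such lifts successively for $j=0,1,2,\dots$. For each $\alpha$ we have $H_\alpha^{(j)}=1$ for large $j$, so the lifts determine a thread of $(E_\alpha)$.

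\claim{Claim 3. Systems of connected semisimple Lie groups with surjective bonding maps are acyclic.}
We may write $\Lie H_\alpha=\bigoplus_{j\in J_\alpha}\mathfrak s_j$ with $\mathfrak s_j$ simple, in such a way that the finite sets $J_\alpha$ increase with $\alpha$ and the bonding maps are the projections. The bonding maps respect the centers $Z_\alpha$, and $H_\alpha/Z_\alpha$ is the product of the adjoint groups of the $\mathfrak s_j$, $j\in J_\alpha$. A torsor under this product is canonically a product of torsors under the factors. For fixed $j$, the bonding maps between the $j$th factors are bijective. Choosing a thread for each $j$, we see that $(H_\alpha/Z_\alpha)$ is acyclic.

Let $\widetilde Z_j$ be the center of the simply connected group with Lie algebra $\mathfrak s_j$. It is finitely generated, and $Z_\alpha$ is a quotient of $\prod_{j\in J_\alpha}\widetilde Z_j$, compatibly in $\alpha$. Thus $\varinjlim\Hom(Z_\alpha,\ZZ)$ embeds in the free abelian group $\bigoplus_j\Hom(\widetilde Z_j,\ZZ)$ and is free. By Claim~1, the system of the $Z_\alpha$ modulo torsion is acyclic. The torsion subgroups are finite. Hence $(Z_\alpha)$ and $(H_\alpha)$ are acyclic.

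\claim{Claim 4. The result holds in general.}
The images of the $H_\beta$ in $H_\alpha$ are analytic subgroups which decrease with $\beta$. For large $\beta$ they are therefore equal to one analytic subgroup $H'_\alpha$. For these $\beta$, the images of the $E_\beta$ in $E_\alpha$ form a decreasing family of $H'_\alpha$-orbits, so they are equal to one orbit $E'_\alpha$. Passing to $(H'_\alpha)$ and $(E'_\alpha)$, we may assume that the bonding maps are surjective. Then they respect the solvable radicals, and Claims 2 and 3 apply.
\end{proof}

\begin{Num}\label{Systems}\textbf{Homogeneous systems\ }
A \emph{homogeneous system} consists of simply connected Lie groups $L_\alpha$ acting smoothly and transitively on pointed manifolds $(M_\alpha,o_\alpha)$, with bonding homomorphisms $L_\beta\to L_\alpha$ and equivariant pointed bonding maps $M_\beta\to M_\alpha$. Let $H_\alpha$ be the identity component of the stabilizer of $o_\alpha$. Then $Y_\alpha=L_\alpha/H_\alpha$ is the universal covering of $M_\alpha$. Let $\Gamma_\alpha$ be its deck group, which commutes with $L_\alpha$. We put
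\[
S=\varprojlim L_\alpha,\qquad Y=\varprojlim Y_\alpha,\qquad\Gamma=\varprojlim\Gamma_\alpha .
\]
We denote by $X$ the path component of $o=(o_\alpha)$ in $\varprojlim M_\alpha$, with the subspace topology, and by $p_\alpha:X\to M_\alpha$ and $q:Y\to\varprojlim M_\alpha$ the natural maps. The fibers of $q$ are the $\Gamma$-orbits, since each $\Gamma_\alpha$ is simply transitive on the fibers of $Y_\alpha\to M_\alpha$. Paths and homotopies lift uniquely along $q$, because they do so in each coordinate.

We can make the bonding maps surjective. For large $\beta$, the image of $L_\beta$ in $L_\alpha$ is an analytic subgroup which does not depend on $\beta$. Let $L'_\alpha$ be its universal covering group, and let $M'_\alpha$ be the $L'_\alpha$-orbit of $o_\alpha$, with its structure as a homogeneous manifold. These form a homogeneous system with surjective bonding maps. For large $\beta$, the maps $L_\beta\to L_\alpha$ and $M_\beta\to M_\alpha$ factor smoothly through $L'_\alpha$ and $M'_\alpha$. So the two systems have the same limits and the same $X$, $Y$ and $\Gamma$. \emph{We assume from now on that this replacement has been made.}

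Let $\fg=\varprojlim\Lie L_\alpha$. The maps $\fg\to\Lie L_\alpha$ are surjective, by \ref{Torsor} applied to the preimages of a vector. Let $\fn_\alpha$ be their kernels. The set $\mathcal N$ of all ideals of $\fg$ containing some $\fn_\alpha$ is closed under finite intersections. For $\fn\in\mathcal N$, let $S_\fn$ be the simply connected group with Lie algebra $\fg/\fn$. Then $S_{\fn_\alpha}=L_\alpha$ and $S=\varprojlim S_\fn$.
\end{Num}

\begin{Lem}[The Product Lemma]\label{Product}
Let $\fn_0\in\mathcal N$. For each $\fn\subseteq\fn_0$ in $\mathcal N$, let $K_\fn\subseteq S_\fn$ be a closed subgroup, such that $K_\fn$ maps onto $K_\fm$ for $\fn\subseteq\fm$. Put $B_\fn=S_\fn/K_\fn$ and $M=B_{\fn_0}$. Suppose that each bundle $B_\fn\to B_\fm$ is smoothly isomorphic to the pullback of a bundle over $M$ with simply connected fibers. Then $\varprojlim B_\fn$ is diffeomorphic, over $M$, to the fiber product of a family of these bundles.
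\end{Lem}
\begin{proof}
Enumerate the ideals in question as $\fm_\lambda$, $\lambda<\kappa$, for an ordinal $\kappa$, with $\fm_0=\fn_0$. For $1\leq\lambda\leq\kappa$ let $\mathcal J_\lambda$ be the set of finite intersections of the $\fm_\mu$ with $\mu<\lambda$, and put $W_\lambda=\varprojlim_{\fm\in\mathcal J_\lambda}B_\fm$. Then $W_1=M$ and $W_\kappa=\varprojlim B_\fn$, and $W_\lambda=\varprojlim_{\mu<\lambda}W_\mu$ for limit ordinals $\lambda$. By transfinite induction, it suffices to find a diffeomorphism $W_{\lambda+1}\cong W_\lambda\times_ME$ over $W_\lambda$, where $E$ is one of the given bundles.

Put $\fn=\fm_\lambda$. For $\fm\in\mathcal J_\lambda$, the fibers of $B_{\fm\cap\fn}\to B_\fm$ are the orbits of the kernel $R_\fm$ of $S_{\fm\cap\fn}\to S_\fm$, because $K_{\fm\cap\fn}$ maps onto $K_\fm$. This kernel is connected, with Lie algebra $(\fm+\fn)/\fn\subseteq\fg/\fn$. Choose $\fm$ such that $\dim R_\fm$ is minimal and, subject to this, the dimension of the fibers is maximal.

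Let $\fm'\subseteq\fm$ be in $\mathcal J_\lambda$. By minimality, $\dim R_{\fm'}=\dim R_\fm$ and $R_{\fm'}$ maps onto $R_\fm$. So each fiber of $B_{\fm'\cap\fn}\to B_{\fm'}$ maps equivariantly onto a fiber of $B_{\fm\cap\fn}\to B_\fm$. By maximality this map is a covering, and it is a diffeomorphism because the fibers are simply connected. Writing $B_{\fm\cap\fn}\cong B_\fm\times_ME$, we obtain
\[
B_{\fm'\cap\fn}=B_{\fm'}\times_{B_\fm}B_{\fm\cap\fn}\cong B_{\fm'}\times_ME,
\]
compatibly in $\fm'$. The ideals $\fm'\cap\fn$ are cofinal in $\mathcal J_{\lambda+1}$, and we pass to the limit.
\end{proof}

Taking $\fn_0=\fn_\alpha$ and $K_\fn=1$, and using \ref{Facts}(e), we get the following. Compare the description of simply connected pro-Lie groups in \cite{HMPro} Ch.~8.

\begin{Cor}\label{Section}
The map $S\to L_\alpha$ is a trivial bundle whose fiber is a product of connected manifolds. In particular, it is open and has a continuous cross section $\sigma$ with $\sigma(1)=1$, and preimages of path connected sets are path connected.\qed
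\end{Cor}

\begin{Thm}\label{Transitive}
The group $S$ acts transitively on $Y$. The preimage in $Y$ of a path connected subset of $Y_\alpha$ is path connected. Hence $Y$ is path connected and locally path connected, and $X=q(Y)=S\cdot o$.
\end{Thm}
\begin{proof}
A point $y\in Y$ is a projective system of cosets $y_\alpha\subseteq L_\alpha$ of the connected Lie groups $H_\alpha$. By Proposition~\ref{Torsor} it has a thread $s\in S$, and $s$ moves the base point to $y$. A path connected subset of $Y_\alpha$ has a path connected preimage in $L_\alpha$, and hence in $S$ by Corollary~\ref{Section}. By transitivity, its preimage in $S$ maps onto its preimage in $Y$. Finally, $q(Y)$ is path connected, and it contains $X$ by path lifting.
\end{proof}

Since any thread can serve as the base point, this proves Theorem~C.

\section{The proof of Theorem A}

We first prove the theorem for the space $X$ of a homogeneous system, keeping the notation of \ref{Systems}. The following count is the main step in both Theorem~A and Theorem~B.

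\begin{Lem}[The Stabilization Lemma]\label{Stable}
Suppose that $r(V|X)<\infty$ for some neighborhood $V$ of $o$. Then for all sufficiently large $\alpha$ and all $\beta\geq\alpha$, the fibers of $Y_\beta\to Y_\alpha$ are Euclidean.
\end{Lem}
\begin{proof}
Put $d_\alpha=c(L_\alpha)-c(H_\alpha)$. For $\beta\geq\alpha$, let $N$ be the kernel of $L_\beta\to L_\alpha$ and let $P\subseteq L_\beta$ be the preimage of $H_\alpha$. The fiber of $Y_\beta\to Y_\alpha$ is $P/H_\beta$. By \ref{Facts}(e), we have $L_\beta\cong N\times L_\alpha$ and $P\cong N\times H_\alpha$ as manifolds. Thus $P$ is connected, and \eqref{Hopf} gives
\[
d_\beta-d_\alpha=c(P)-c(H_\beta).
\]
By Lemma~\ref{Euclid} this integer is nonnegative, and it is zero only if $P/H_\beta$ is Euclidean. It therefore suffices to bound the $d_\beta$.

Put $r_k=\rk\pi_k(V|X)$ for odd $k\geq3$. Fix $\alpha$ with $p_\alpha^{-1}(o_\alpha)\subseteq V$, and let $\beta$ and $N$ be as above. Let $\sigma:L_\beta\to S$ be a cross section as in Corollary~\ref{Section}. The map $n\mapsto\sigma(n)o$ sends $N$ into $V$, and its composite with $p_\beta$ is the orbit map $N\to M_\beta$. So the image of $\pi_k(N)$ in $\pi_k(M_\beta)=\pi_k(Y_\beta)$ has rank at most $r_k$. The homotopy sequences of $L_\beta\to Y_\beta$ and $L_\beta\to L_\alpha$ now give, for odd $k\geq3$,
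\[
\rk\pi_k(L_\beta)-\rk\pi_k(H_\beta)\leq\rk\operatorname{im}\bigl(\pi_k(L_\beta)\to\pi_k(Y_\beta)\bigr)\leq r_k+\rk\pi_k(L_\alpha).
\]
For $k=1$ the left-hand side is at most $0$. By \eqref{Hopf},
\[
d_\beta\leq c(L_\alpha)+\sum_{k\geq3\text{ odd}}k\,r_k<\infty.\qedhere
\]
\end{proof}

\begin{Lem}\label{LPC}
If some nonempty open set $V\subseteq X$ is contractible in $X$, then $X$ is locally path connected.
\end{Lem}
\begin{proof}
We lift the contraction along $q$, starting with a constant lift at its constant end. This yields a continuous map $s:V\to Y$ with $qs=\mathrm{id}_V$. Let $v\in V$ and let $W$ be the path component of $s(v)$ in $q^{-1}(V)$. It is open in $Y$ by Theorem~\ref{Transitive}. The inclusion $W\to Y$ and the map $sq|_W$ are lifts of $q|_W$ which agree at $s(v)$, so they are equal. Thus $q(W)=s^{-1}(W)$ is open in $X$ and homeomorphic to the locally path connected space $W$. Since $S$ is transitive on $X$, we are done.
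\end{proof}

\begin{Lem}\label{Cover}
Suppose that $X$ is locally path connected and that $\pi_1(V|X)=1$ for some neighborhood $V$ of $o$. Then $\Gamma\to\Gamma_\beta$ is injective for all large $\beta$. The covering spaces $X_\beta=Y_\beta/\Gamma$ of the $M_\beta$ form a projective system, and the natural map $\varprojlim X_\beta\to\varprojlim M_\beta$ is a homeomorphism onto $X$.
\end{Lem}
\begin{proof}
Let $y\in Y$, and let $B\subseteq Y_\alpha$ be the sheet containing $y_\alpha$ over a connected, evenly covered open set $B_0\subseteq M_\alpha$. The preimages $W\subseteq Y$ of such sheets form a neighborhood basis at $y$. By path lifting, $q(W)$ contains the path component of $q(y)$ in $p_\alpha^{-1}(B_0)$, which is open. Therefore $q:Y\to X$ is open, and $X=Y/\Gamma$.

Choose $\alpha$ with $p_\alpha^{-1}(o_\alpha)\subseteq V$, and let $g\in\Gamma$ with $g_\alpha=1$. By Theorem~\ref{Transitive}, the base point of $Y$ is joined to its $g$-translate by a path in a fiber of $Y\to Y_\alpha$. This path projects to a loop in $V$. The loop is null-homotopic in $X$, hence in every $M_\beta$, and so $g=1$.

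For $\beta\geq\alpha$, the map $Y_\beta\to X_\beta$ is thus a regular covering with group $\Gamma$, and it is the pullback of $Y_\alpha\to X_\alpha$. Then $Y\to\varprojlim X_\beta$ is also a pullback of this covering. Hence $\varprojlim X_\beta=Y/\Gamma=X$.
\end{proof}

\begin{Thm}\label{Core}
Suppose that $X$ is locally path connected, and that $\pi_1(V|X)=1$ and $r(V|X)<\infty$ for some neighborhood $V$ of $o$. Then one of the following holds.
\begin{enumerate}
\item[\rm(1)] The map $X=\varprojlim X_\beta\to X_\alpha$ is a diffeomorphism for all large $\alpha$.
\item[\rm(2)] $X=\varprojlim X_\beta$ is diffeomorphic to $M\times\RR^I$, where $M$ is a coset space of a connected Lie group and $I$ is infinite.
\end{enumerate}
\end{Thm}
\begin{proof}
Fix $\alpha$ large enough for Lemmas \ref{Stable} and \ref{Cover}, and consider only indices $\beta\geq\alpha$. Write $X_\beta=L_\beta/K_\beta$. The identity component of $K_\beta$ is $H_\beta$. The bonding maps $K_\gamma/H_\gamma\to K_\beta/H_\beta$ are bijective, since both sides are simply transitive $\Gamma$-sets.

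Put $\fn_0=\fn_\alpha$ and let $\fn\subseteq\fn_0$ be in $\mathcal N$. For large $\beta$, the image of $H_\beta$ in $S_\fn$ is an analytic subgroup $H_\fn$ which does not depend on $\beta$. For $\gamma\geq\beta$, the group $K_\beta$ is the product of $H_\beta$ and the image of $K_\gamma$. So the image $K_\fn$ of $K_\beta$ in $S_\fn$ is also independent of large $\beta$. By construction, $K_\fn$ maps onto $K_\fm$ for $\fn\subseteq\fm$.

\claim{Claim 1. $K_\fn$ is closed, and the map $B_\fn=S_\fn/K_\fn\to X_\alpha$ is a homotopy equivalence.}
Let $P\subseteq P^+\subseteq S_\fn$ be the preimages of $H_\alpha\subseteq K_\alpha$. Both are closed, and $P$ is the identity component of $P^+$. As $K_\beta/H_\beta\to K_\alpha/H_\alpha$ is bijective, we have
\[
K_\fn\cap P=H_\fn\qquad\text{and}\qquad PK_\fn=P^+.
\]
For a large $\beta$, let $\widetilde H\subseteq\widetilde P\subseteq L_\beta$ be the preimages of $H_\fn\subseteq P$. They are analytic subgroups containing $H_\beta$. The space $\widetilde P/H_\beta$ is a fiber of $Y_\beta\to Y_\alpha$, so it is Euclidean. By Lemma~\ref{Euclid}, the group $H_\beta$, and hence $\widetilde H$, contains a maximal compact subgroup of $\widetilde P$. By the same lemma, $\widetilde H$ is closed and $\widetilde P/\widetilde H$ is Euclidean. Thus $H_\fn$ is closed. So is $K_\fn$, because $P$ is open in $P^+$. The fiber of $B_\fn\to X_\alpha$ is $P^+/K_\fn=P/H_\fn=\widetilde P/\widetilde H$, which proves the claim.

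\claim{Claim 2. Each bundle $B_\fn\to B_\fm$ is the pullback of a vector bundle over $M=B_{\fn_0}$.}
By Claim~1 this map is a homotopy equivalence, so its fibers are contractible. They are homogeneous under the connected kernel of $S_\fn\to S_\fm$, necessarily with connected stabilizers. By Lemma~\ref{Euclid} they are Euclidean, and by Lemma~\ref{Linear} the bundle is isomorphic to a vector bundle. Since $B_\fm\to M$ is a homotopy equivalence, every vector bundle over $B_\fm$ is pulled back from $M$.

\medskip
The natural smooth maps $X_\beta\to B_\fn$, for $\beta$ large, and $B_{\fn_\beta}\to X_\beta$ show that $\varprojlim X_\beta$ and $\varprojlim B_\fn$ are diffeomorphic. By the Product Lemma~\ref{Product}, $X$ is a fiber product of vector bundles over $M$. If infinitely many of them have positive rank, Lemma~\ref{Swindle} gives (2). Otherwise $X$ is a connected manifold. The maps $X\to X_\beta$ are smooth and surjective, so $\dim X_\beta\leq\dim X$ by Sard's theorem. Then $\dim X_\beta$ is eventually constant. The bonding maps $X_\gamma\to X_\beta$ have Euclidean fibers, so they are eventually diffeomorphisms, and (1) holds.
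\end{proof}

\begin{Num}\textbf{Approximation by Lie groups\ }
The only property of $G$ which we use is the following.
\begin{description}
\item[(LA)] $G$ is complete in its two-sided uniformity, and it has a basis of identity neighborhoods of the form $\varphi^{-1}(W)$. Here $\varphi$ is a homomorphism from an open subgroup of $G$ to a Lie group, and $W$ is an identity neighborhood in that Lie group.
\end{description}
By the Gleason--Yamabe Theorem (\cite{MZ} Ch.~IV), a locally compact group has an open subgroup with arbitrarily small compact normal subgroups whose quotients are Lie groups. So locally compact groups satisfy (LA). The condition passes to products and to closed subgroups, and therefore holds for the groups in Theorem~A. It also holds for some other groups, such as the symmetric group of an infinite set.
\end{Num}

\begin{Lem}\label{Reduction}
Suppose that $G$ satisfies {\rm(LA)} and that $G/K$ is path connected. Then there are a homogeneous system and a homomorphism $\iota:S\to G$ such that $G/K$ is $S$-equivariantly homeomorphic to the space $X$ of the system.
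\end{Lem}
\begin{proof}
Choose a set $\Phi$ of homomorphisms which provides a basis as in (LA) and is invariant under conjugation by $G$. For a finite nonempty set $\alpha\subseteq\Phi$, let $O_\alpha$ be the intersection of the domains of its members, and let $\varphi_\alpha=(\varphi)_{\varphi\in\alpha}$ be the resulting map from $O_\alpha$ to a finite product of Lie groups. Put
\[
G_\alpha=\overline{\varphi_\alpha(O_\alpha)},\qquad D_\alpha=\overline{\varphi_\alpha(K\cap O_\alpha)},\qquad M_\alpha=G_\alpha/D_\alpha.
\]
The open subgroup $O_\alpha$ has open orbits on the connected space $G/K$, so it is transitive. Thus $\varphi_\alpha$ induces a continuous map $p_\alpha:G/K\to M_\alpha$ with dense image. It follows that $M_\alpha$ is connected, and that the universal covering group $L_\alpha$ of the identity component $G_\alpha^\circ$ is transitive on it. The coordinate projections make this a homogeneous system, which we consider before the replacement in \ref{Systems}.

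The map $p=(p_\alpha):G/K\to\varprojlim M_\alpha$ is an embedding. To see this, let $U\subseteq G$ be an identity neighborhood. Choose $\alpha$ and an open identity neighborhood $W\subseteq G_\alpha$ with $\varphi_\alpha^{-1}(W)\subseteq U$. Let $x=gK$ and $x'=g'K$, with $g,g'\in O_\alpha$, and suppose that $p_\alpha(x')\in Wp_\alpha(x)$. Since $W$ is open,
\[
\varphi_\alpha(g')\in W\varphi_\alpha(g)D_\alpha=W\varphi_\alpha(g)\varphi_\alpha(K\cap O_\alpha).
\]
Hence $x'\in Ux$, as required.

An element $s\in S$ determines a thread $(g_\alpha)$ of $(G_\alpha)$. The sets $\varphi_\alpha^{-1}(W)$, where $\alpha$ varies and $W$ is a neighborhood of $g_\alpha$, are nonempty and form a Cauchy filter basis in $G$. Its limit $\iota(s)$ is the unique element of $\bigcap O_\alpha$ with $\varphi_\alpha(\iota(s))=g_\alpha$ for all $\alpha$. So $\iota$ is a homomorphism, it is continuous by (LA), and $p$ is $S$-equivariant. The image of $p$ is path connected and $S$-invariant, and it contains $o$. By Theorem~\ref{Transitive} it is equal to $X$.
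\end{proof}

The following result contains Theorem~A.

\begin{Thm}\label{MainA}
All assertions of Theorem~A hold for every group $G$ which satisfies {\rm(LA)} and every closed subgroup $K\subseteq G$.
\end{Thm}
\begin{proof}
A smooth manifold can be triangulated, so (iii) implies (iv). Let $f$ be a homotopy equivalence from $X$ to a CW complex, with homotopy inverse $f'$, and let $V$ be the preimage of a contractible open neighborhood of $f(o)$. The inclusion of $V$ is homotopic to $f'f|_V$, which is null-homotopic. So (iv) implies (i).

Assume (i) or (ii). Then the path component $X_0$ of $o$ is open. Its stabilizer $G_0$ is an open subgroup, and $X_0=G_0/K$ satisfies the same assumption. We apply Lemma~\ref{Reduction} to $G_0/K$ and keep the notation of its proof. Lemma~\ref{LPC} shows that (i) implies (ii). Theorem~\ref{Core} shows that (ii) implies (iii) for $X_0$. A choice of coset representatives identifies $X$ with the product of $X_0$ and the discrete set $G/G_0$, whence (iii) holds for $X$.

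\claim{Claim 1. $G$ acts by diffeomorphisms.}
It suffices to show that each element of $G_0=\iota(S)K$ acts smoothly on $X_0=\varprojlim X_\beta$. This is clear for $\iota(S)$. For $k\in K$, conjugation identifies $M_\alpha$ with $M_{k^{-1}\alpha}$ in such a way that $p_\alpha(kx)=p_{k^{-1}\alpha}(x)$. So the maps $x\mapsto p_\alpha(kx)$ are smooth. The same then holds for the corresponding maps to the manifolds $M'_\beta$ of \ref{Systems}, and for their continuous lifts to the covering spaces $X_\beta$.

\claim{Claim 2. If $X$ is locally compact with finitely many components, and $N$ is the kernel of the action, then $G/N$ is a Lie group.}
We are in case (1) of Theorem~\ref{Core}, so some $p_\alpha:X_0\to M_\alpha$ is locally injective. Choose an identity neighborhood $U\subseteq O_\alpha$ such that $p_\alpha$ is injective on $Uo$ and $\varphi_\alpha(U)$ contains no nontrivial subgroup. Let $g$ belong to a subgroup contained in $U$. Then $\varphi_\alpha(g)=1$, so $p_\alpha(gx)=p_\alpha(x)$ for all $x\in X_0$. The fixed point set of $g$ in $X_0$ is therefore open and closed, and it contains $o$. Thus $g$ acts trivially on $X_0$. By (LA), the kernel of some $\varphi_\beta$ lies in finitely many prescribed conjugates of $U$, one for each component of $X$. Then $\ker\varphi_\beta\subseteq N$.

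By \ref{Systems} and Corollary~\ref{Section}, there is $\gamma\geq\beta$ such that $G_\gamma^\circ$ and $S$ have the same image $A$ in $G_\beta$, and $S\to A$ is open for the Lie group topology of $A$. Put $O=\varphi_\gamma^{-1}(G_\gamma^\circ)$. This is an open subgroup of $G$ containing $\iota(S)$. The map $\varphi_\beta:O\to A$ is continuous, since it factors through $G_\gamma^\circ$. It is surjective and open, since its composite with $\iota$ is. Its kernel lies in $N$. So the open subgroup $ON/N$ of $G/N$ is a Hausdorff quotient of the Lie group $A$.
\end{proof}

Combining (iii) with Lemma~\ref{Euclid}, we obtain the following.

\begin{Cor}\label{Contractible}
Every contractible coset space of a group satisfying {\rm(LA)} is homeomorphic to $\RR^I$ for some set $I$.\qed
\end{Cor}

\section{The proof of Theorem B}

The Stabilization Lemma will reduce the problem to compact abelian groups. The algebra in the next lemma goes back to Nunke and Rotman \cite{NR}. We include the short argument.

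\begin{Lem}\label{Torus}
A compact connected abelian group $T$ with countably many path components and countable fundamental group is a finite dimensional torus.
\end{Lem}
\begin{proof}
The character group $A$ of $T$ is torsion free. We have $\pi_0(T)\cong\Ext(A,\ZZ)$ and $\pi_1(T)\cong\Hom(A,\ZZ)$, see \cite{HMC} Theorems 8.30 and 8.62. Let $B\subseteq A$ be a subgroup of finite rank, and let $B_0\subseteq B$ be free of the same rank. The group $\Ext(B,\ZZ)$ is a quotient of $\Ext(A,\ZZ)$, so it is countable. The exact sequence
\[
\Hom(B_0,\ZZ)\to\Ext(B/B_0,\ZZ)\to\Ext(B,\ZZ)
\]
shows that the compact group $\Hom(B/B_0,\RR/\ZZ)\cong\Ext(B/B_0,\ZZ)$ is countable, and hence finite. Thus $B$ is finitely generated.

If $A$ had infinite rank, it would therefore contain pure subgroups $\ZZ^n$ for all $n$. Then $A/2A$ would be infinite and $\Hom(A,\ZZ/2)$ uncountable. This contradicts the exactness of $\Hom(A,\ZZ)\to\Hom(A,\ZZ/2)\to\Ext(A,\ZZ)$. So $A$ has finite rank and is finitely generated.
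\end{proof}

In a manifold, a coordinate ball satisfies the conditions of Theorem~B. It remains to prove the converse.

\begin{Thm}\label{MainB}
Let $X=G/K$ be a coset space of a locally compact group. If $o$ has a neighborhood $V$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}, then $X$ is a manifold.
\end{Thm}
\begin{proof}
The orbits of an open subgroup are open and closed. By the Gleason--Yamabe Theorem we may thus assume that $G$ has a filter basis of compact normal subgroups $N_\alpha$, converging to $1$, with Lie quotients. By compactness of the $N_\alpha$ we have $G=\varprojlim G/N_\alpha$ and $X=\varprojlim G/N_\alpha K$. Let $M_\alpha$ be the base point component of $G/N_\alpha K$, and let $L_\alpha$ be the universal covering group of $(G/N_\alpha)^\circ$. This is a homogeneous system with surjective bonding maps. The path component of $o$ in its limit is the path component of $o$ in $X$. By (c), Lemma~\ref{Stable} applies. Fix $\alpha$ as in that lemma, and so large that $F=N_\alpha o$ lies in $V$. Put $N=N_\alpha$ and $T=N^\circ o$.

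\claim{Claim 1. $T$ is open in $F$, and $\pi_0(T)$ and $\pi_1(T)$ are countable.}
We compose a local cross section of $L_\alpha\to M_\alpha$ with a cross section $L_\alpha\to S$ and the natural map $S\to G$. This gives a continuous map $\sigma:B\to G$ on an open neighborhood $B$ of $o_\alpha$, with $\sigma(b)o_\alpha=b$. Then $(b,x)\mapsto\sigma(b)x$ is a homeomorphism from $B\times F$ onto the preimage of $B$ in $X$. By homogeneity, $X\to G/NK$ is a locally trivial bundle with fiber $F$.

The groups $\pi_1(M_\alpha)$ and $\pi_2(M_\alpha)$ are countable. By the homotopy sequence and (b), $\pi_1(F)$ is countable. Likewise, each path component of $X$ contains only countably many path components of $F$, so $\pi_0(F)$ is countable by (a). The orbit space $N^\circ\backslash F$ is a coset space of the profinite group $N/N^\circ$. It is totally disconnected, hence countable, and hence finite by Baire's theorem. Thus $T$ is open and closed in $F$, and the claim follows.

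\claim{Claim 2. The commutator subgroup of $N^\circ$ acts trivially on $T$.}
Let $\beta\geq\alpha$. The image $T_\beta$ of $T$ in $M_\beta$ is an orbit of the compact connected Lie group $C=(N/N_\beta)^\circ=N^\circ N_\beta/N_\beta$. It is the base point component of the fiber of $M_\beta\to M_\alpha$. So it is covered by the fiber $E$ of $Y_\beta\to Y_\alpha$, which is Euclidean. The universal covering group of $C$ has the form $\RR^m\times C'$ with $C'$ compact. It acts transitively on $E$, with connected stabilizers. By Lemma~\ref{Euclid}, each stabilizer contains the unique maximal compact subgroup $C'$. Hence the commutators of $N^\circ$ act trivially on every $T_\beta$, and so on $T$.

\medskip
By Claim~2, $T=N^\circ/(N^\circ\cap K)$ is a compact connected abelian group. By Claim~1 and Lemma~\ref{Torus} it is a finite dimensional torus. So the homogeneous space $X$ has an open subset homeomorphic to the manifold $B\times T$.
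\end{proof}

Once $X$ is known to be a manifold, the conclusions of Theorem~A about the acting group apply. The case $V=X$ has the following consequence.

\begin{Cor}\label{Weak}
Let $X$ be a coset space of a locally compact group. If $X$ is weakly homotopy equivalent to a coset space of a connected Lie group, then $X$ is a manifold. If $X$ is weakly contractible, then it is homeomorphic to some $\RR^n$.
\end{Cor}
\begin{proof}
A coset space of a connected Lie group is path connected and has a countable fundamental group. By \ref{Facts}(b) and the homotopy sequence, its higher homotopy groups have finite total rank. So Theorem~\ref{MainB} applies with $V=X$. A weakly contractible manifold is contractible, and Corollary~\ref{Contractible} gives the second assertion.
\end{proof}

\section{Examples and a historical review}\label{Examples}

\begin{Ex}
The following coset spaces of compact groups are not manifolds. The dyadic solenoid has trivial homotopy groups, so it violates only condition (a) of Theorem~B. The group $(\Sph^1)^\NN$ violates only (b). For odd $k\geq3$, the space $(\Sph^k)^\NN$ is simply connected, and all its homotopy groups except $\pi_k$ are torsion. So the degree $k$ cannot be left out of (c). Finally, $\Sph^3\times\Sph^5\times\Sph^7\times\cdots$ is simply connected, and its homotopy groups are finitely generated of rank at most $1$. So it is not enough to bound the summands in (c) individually.
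\end{Ex}

\begin{Ex}\label{Counter}
\emph{An abelian pro-Lie group can have a weakly contractible quotient which is not locally connected.} Let $D$ be the group of finitely supported integer sequences. As a basis of identity neighborhoods we take the subgroups
\[
U(m,k)=\{x\in D\mid x_i=0\text{ for }i<m,\ \ x_i\in2^{k_i}\ZZ\text{ for all }i\},
\]
where $m\in\NN$ and $k\in\NN^\NN$. A Cauchy net $(x^\nu)$ is eventually constant in each coordinate, with coordinatewise limit $x\in\ZZ^\NN$, and $x^\nu-x$ eventually satisfies the conditions defining any given $U(m,k)$. Choose $k$ such that $x_i\notin2^{k_i}\ZZ$ whenever $x_i\neq0$. Then the support of $x$ lies in that of some $x^\nu$. So $x\in D$ and $x^\nu\to x$. Thus $D$ is complete, and it is a projective limit of discrete groups.

The sum map $\Sigma:D\to\ZZ$ is continuous and open for the $2$-adic topology on $\ZZ$. Put $G=\RR\times D$ and $K=\{(-\Sigma x,x)\mid x\in D\}$. The map $(t,x)\mapsto(t,\Sigma x)$ identifies $G/K$ with the identity path component of the solenoid $(\RR\times\ZZ_2)/\ZZ(-1,1)$, in its subspace topology. This space is weakly contractible and not locally connected. Hence the conditions of Theorem~B do not imply those of Theorem~A for pro-Lie groups. We do not know whether such an example exists with $G/G^\circ$ compact.
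\end{Ex}

\begin{Ex}
The pro-Lie group $(\RR^2\rtimes\mathrm{SO}(2))^\NN$ acts faithfully on its coset space $(\RR^2)^\NN$, but it is not locally contractible. So if $I$ is infinite in Theorem~A, the acting group need not be a Lie group, even in the infinite dimensional sense of \cite{HN}.
\end{Ex}

Szenthe's paper \cite{Sz} appeared in 1974, and Antonyan found a gap in it in 2011. An account of this and of the three independent repairs, including the reference to George Michael's work, is given in \cite{HK}. The proof there uses the structure theory of compact groups, Iwasawa's splitting theorem, and two theorems of Madison and Mostert. One of the latter is a fibration theorem, which Kramer and Murat Garc\'ia \cite{KM} extended to quotients by locally compact pro-Lie subgroups of arbitrary groups. Our proof does not use the earlier forms of Szenthe's theorem.

Antonyan \cite{An} obtained Corollary~\ref{Contractible} for compact $K$ and almost connected locally compact $G$. Proposition~2.4 of the arXiv version of his paper turns a contraction into a pointed one by lifting a path to $G$. For locally compact $G$, that argument, together with \cite{KM} and \cite{HK}, gives another route from (i) to (iii). It needs an actual contraction, and so does not apply to the hypotheses of Theorem~B.

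For connected pro-Lie groups and $K=1$, the implication from (i) to (iii) is Theorem~3.7 of Hofmann and Neeb \cite{HN}. They use the decomposition of such a group into a maximal compact subgroup and a power of $\RR$, due to Hofmann and Morris \cite{HMPro}. Our group $S$ is the simply connected pro-Lie group attached to $\fg$ in \cite{HMPro}. Its use as a replacement for a universal covering comes from these two works. A new difficulty for coset spaces is that quotients of pro-Lie groups can be incomplete, see \cite{HMPro} Proposition~5.2. Thus $G/K$ need not be the limit of its manifold quotients, and Theorem~C is what allows us to work with a path component of that limit.

\end{document}
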